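\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Hom}{Hom}
\title{Undecidability of the Pivot Property and of Phase Transitions for Hom-Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $d\geq 2$ and let $X_\cH$ be the space of graph homomorphisms from $\Z^d$ to a finite connected graph $\cH$. We prove that no algorithm can decide from $\cH$ whether $X_\cH$ has the pivot property, whether it has the generalised pivot property, or whether it has a unique measure of maximal entropy. Although the entropy of $X_\cH$ is computable, it is also undecidable whether two such spaces have the same entropy. For $d=2$ the last two results hold even for graphs with a safe symbol. For the pivot property we place an arbitrary set of Wang tiles in a hom-shift, in such a way that the tiles can be erased wherever the configuration is `folded'. For the results on entropy we build two phases which are exactly tied unless a certain element of a finitely presented group is trivial.
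\end{abstract}

\section{Introduction}

Throughout, $d\geq2$ is fixed. Apart from $\Z^d$ itself, graphs are finite and undirected, and they may have self-loops. The \emph{hom-shift} $X_\cH$ consists of the graph homomorphisms from $\Z^d$ to $\cH$. Proper colourings, the hard square shift and the beach model are examples.

For general shifts of finite type most questions are undecidable, because these shifts can force computations \cite{Ber}. Hom-shifts behave much better. A configuration can be composed with any folding of $\Z^d$ onto itself, so a graph cannot force a tiling, and cannot even force a sense of direction. The language of $X_\cH$ is decidable and its entropy is computable \cite{Fr}. One may therefore hope to read the finer properties of $X_\cH$ from the graph.

Chandgotia \cite{Ch} did this for four-cycle free graphs. He proved that $X_\cH$ then has the pivot property: two configurations which differ at finitely many sites can be joined by changing one site at a time. For connected $\cH$ he also proved that its measures of maximal entropy are fully supported. He asked which graphs give the pivot property and which give its generalised form, where a bounded block may be changed at each step \cite[Question 4]{Ch}. Further positive cases are in \cite{BW,CM}.

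Our first main result (Theorem \ref{thm:pivot}) is that neither class has an algorithmic description. In fact no algorithm separates the graphs with the pivot property from those without the generalised pivot property.

Our second main result (Theorem \ref{thm:mme}) concerns phase transitions. A hom-shift can have several measures of maximal entropy \cite{BS}, and in high dimensions Peled and Spinka have classified them under a symmetry assumption on $\cH$ \cite{PS}. We prove that uniqueness is undecidable in every dimension $d\geq2$. The same construction shows that equality of entropies is undecidable (Theorem \ref{thm:entropy}). In the plane both statements hold for graphs with a safe symbol, whose hom-shifts are strongly irreducible and have the pivot property.

The closest earlier work is by Chandgotia, Gangloff, Hellouin de Menibus and Oprocha \cite{CGHO}. Following ideas from \cite{GJKS}, they realise every finitely presented group as the `square group' of a graph, and deduce that the block gluing class of a hom-shift is undecidable. They point out that machines cannot be simulated in hom-shifts in any straightforward way, and suggest that undecidability may explain why their measures of maximal entropy are hard to understand.

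For the pivot property we do simulate Wang tiles (Section \ref{sec:arrows}). Since folds cannot be forbidden, we make them harmless. At a fold a tile can be replaced by a symbol which matches everything, and this symbol then spreads by single-site changes. The only thing which can stop it is a perfectly tiled orthant.

For phase transitions a rare pattern has to decide between two phases (Section \ref{sec:parity}). Each phase carries a system of linear equations over $\F_2$, inhomogeneous in one phase and homogeneous in the other. If the inhomogeneous system is always solvable, the two have the same number of solutions and the phases coexist. If it fails on even one pattern, however large, its phase disappears. Comparing such systems is the idea of Cai, F\"urer and Immerman \cite{CFI}. The planar case uses a theorem of Slofstra \cite{Sl}, and is modelled on the undecidability of homomorphism indistinguishability over planar graphs \cite{AMR,MR}.

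\section{Hom-Shifts and Their Entropy}

We identify a graph with its set of vertices and write $\sim$ for adjacency. Elements of $\Z^d$ are \emph{sites} and $e_1,\dots,e_d$ are the standard generators. Two sites are \emph{$*$-adjacent} if their $l^\infty$ distance is $1$. Unless we write $*$, paths and connectedness refer to the usual adjacency. For a box $Q$, the set of its sites with a neighbour outside $Q$ is denoted by $\partial Q$.

For $F\subset\Z^d$ let $\Hom(F,\cH)$ be the set of homomorphisms from the induced graph on $F$ to $\cH$, so that $X_\cH=\Hom(\Z^d,\cH)$. A homomorphism on a cube $[0,n]^d$ with $n\geq1$ extends to $\Z^d$ by reflections. The topological entropy is therefore
$$h(X_\cH)=\lim_{n\to\infty}n^{-d}\log|\Hom([0,n]^d,\cH)|.$$
In the product $\cH\times\cH'$ two pairs are adjacent when both coordinates are, so $X_{\cH\times\cH'}=X_\cH\times X_{\cH'}$. A \emph{safe symbol} is a vertex adjacent to every vertex, including itself.

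\begin{thm}\label{thm:entropy}
No algorithm decides, given connected graphs $\cH_0$ and $\cH_1$, whether $h(X_{\cH_0})=h(X_{\cH_1})$. For $d=2$ this remains true for graphs with a safe symbol.
\end{thm}

\section{Thermodynamic Formalism}

A \emph{measure of maximal entropy} of $X_\cH$ is a shift-invariant probability measure whose entropy is $h(X_\cH)$. We use the following standard facts \cite{Kel,Rue}.
\begin{itemize}
\item Almost every ergodic component of a measure of maximal entropy has maximal entropy.
\item Take the uniform measure on $\Hom([0,n]^d,\cH)$ and average its translates by the sites of the cube. Every limit point as $n\to\infty$ is a measure of maximal entropy.
\item (Lanford--Ruelle) Under a measure of maximal entropy, given the configuration outside a finite set, all admissible ways of filling the set are equally likely.
\end{itemize}

\begin{thm}\label{thm:mme}
No algorithm decides, given a connected graph $\cH$, whether $X_\cH$ has a unique measure of maximal entropy. This remains true under the promise that there are at most two ergodic ones. For $d=2$ it remains true for graphs with a safe symbol.
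\end{thm}

We will need a Peierls bound which holds for every measure of maximal entropy. Let $\cG$ be a graph and $D\subset\cG$. Call a unit cube $v+\{0,1\}^d$ \emph{bad} in a configuration if some value on it belongs to $D$. For $n\geq2$ let $Z_n$ be the number of homomorphisms from the torus $(\Z/2n\Z)^d$ to $\cG$, and let $Z_n^{\rm bad}$ be the number in which every unit cube is bad.

The uniform measure on these homomorphisms is reflection positive in hyperplanes through sites. So the chessboard estimate (\cite{FILS}, \cite[Chapter 10]{FV}) applies: any $k$ specified unit cubes are all bad in at most
\begin{equation}\label{eq:chess}
Z_n\,(Z_n^{\rm bad}/Z_n)^{k/(2n)^d}
\end{equation}
homomorphisms. Such estimates were transferred to infinite volume in \cite{BK,HP}. We include a proof of the form we use.

\begin{lemma}\label{lem:chess}
Suppose that $Z_n^{\rm bad}\leq\eta^{(2n)^d}Z_n$ for all $n\geq2$. Let $\mu$ be a measure of maximal entropy of $X_\cG$ and let $I$ be a finite set of unit cubes. Then $\mu(\text{all cubes of $I$ are bad})\leq\eta^{|I|}$.
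\end{lemma}

\begin{proof}
Write $h=h(X_\cG)$. We may assume that the cubes of $I$ lie in $[0,L]^d$. Let $n=Lm$ and $Q=[0,n]^d$. For $z\in\{0,L,\dots,(m-1)L\}^d$ let $g_z$ be the indicator that all cubes of $I+z$ are bad.

Fix a set $S$ of such $z$, and let $M$ be the number of $x\in\Hom(Q,\cG)$ with $g_z(x)=1$ for all $z\in S$. At least $M|\cG|^{-|\partial Q|}$ of them agree on $\partial Q$. Any $2^d$ of those can be reflected and glued into a homomorphism on the torus, with $2^d|I||S|$ specified bad cubes. By \eqref{eq:chess} and the bound $Z_n\leq|\Hom(Q,\cG)|^{2^d}$,
$$M\leq|\cG|^{|\partial Q|}\,|\Hom(Q,\cG)|\,\eta^{|I||S|}.$$
Summing over $S$ gives, for $t>0$,
$$\sum_{x\in\Hom(Q,\cG)}\prod_z(1+tg_z(x))\leq e^{hn^d+o(n^d)}(1+t\eta^{|I|})^{m^d}.$$
By Jensen's inequality the logarithm of the left side is at least the Shannon entropy of $\mu$ on $Q$ plus $m^d\mu(g_0)\log(1+t)$. That entropy is at least $hn^d$. Letting $m\to\infty$ we obtain $\mu(g_0)\log(1+t)\leq\log(1+t\eta^{|I|})$. Now let $t\to0$.
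\end{proof}

\section{The Pivot Property}

Two configurations are \emph{homoclinic} if they differ at finitely many sites. A \emph{pivot} in a shift space $X$ changes a configuration at one site and stays in $X$. The space has the \emph{pivot property} if any two homoclinic configurations are joined by finitely many pivots. It has the \emph{generalised pivot property} if the same is true, for some $r$, when each move may change a ball of radius $r$.

The space of proper $3$-colourings of $\Z^d$ has the pivot property \cite{CM,Ch}. This is the only case we will use.

\begin{thm}\label{thm:pivot}
There is an algorithm which produces, from a set of Wang tiles, a connected graph $\cH$ without self-loops such that:
\begin{enumerate}
\item if the tiles do not tile the plane, then $X_\cH$ has the pivot property;
\item if they do, then $X_\cH$ does not have the generalised pivot property.
\end{enumerate}
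In particular both properties are undecidable for hom-shifts.
\end{thm}

\section{Tiles and Arrows}\label{sec:arrows}

Let $\cC$ be the graph on $(\Z/3\Z)^d$ in which two vertices are adjacent when they differ in every coordinate. An element of $X_\cC$ is a $d$-tuple of proper $3$-colourings. Changing the colourings one after another shows that $X_\cC$ has the pivot property.

For $b\in X_\cC$ and $u\sim v$, the \emph{type} of the step $(u,v)$ is $b_v-b_u$, regarded as an element of $\{\pm1\}^d\subset\Z^d$. A sum of four signs which is divisible by $3$ is zero, so types add up to zero around every unit square. Hence there is a \emph{height function} $\phi:\Z^d\to\Z^d$, unique up to a constant, for which $\phi(v)-\phi(u)$ is the type of $(u,v)$.

We single out the types
$$\tau_1=(1,\dots,1),\qquad \tau_j=\tau_1-2e_j\quad(2\leq j\leq d).$$
They are linearly independent and each has first coordinate $1$. In a general configuration a site may have several steps of type $\tau_j$, or none. The next lemma finds a system of coordinates when none of these types ever runs out.

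\begin{lemma}\label{lem:orthant}
Let $b\in X_\cC$ and $\emptyset\neq S\subset\Z^d$. Suppose that for every $u\in S$ and every $j$ some step of type $\tau_j$ leads from $u$ into $S$. Then there are $v\in S$ and unit vectors $f_1,\dots,f_d$ along distinct axes such that the orthant $\{v+\sum_j n_jf_j: n_j\geq0\}$ lies in $S$, and every step $(u,u+f_j)$ in it has type $\tau_j$.
\end{lemma}

\begin{proof}
Call a path in $S$ \emph{directed} if all its steps have types among $\tau_1,\dots,\tau_d$. The first coordinate of $\phi$ rises by $1$ at each step of a directed path, and it changes by $1$ along every edge of $\Z^d$. So a directed path is a geodesic, and it never uses two opposite directions.

For $u\in S$ let $D(u)$ be the set of directions used by directed paths starting at $u$. Choose $v$ with $D=D(v)$ minimal. Then $D(u)=D$ for every $u$ reachable from $v$ by a directed path. If $f\in D$, follow a directed path which uses $f$ to its end $u$. Then $-f\notin D(u)=D$. Thus $D$ contains at most one direction along each axis.

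Each reachable site has steps into $S$ of $d$ different types, and so in $d$ different directions of $D$. It follows that $D=\{f_1,\dots,f_d\}$ and that the whole orthant is reachable. Moreover, at each of its sites the steps in directions $f_1,\dots,f_d$ have the types $\tau_1,\dots,\tau_d$ in some order. Number the $f_j$ so that this order is the identity at $v$.

Suppose the order is the identity at $u$, and let $i\neq j$. Going from $u$ to $u+f_i+f_j$ in the two possible ways gives $\tau_i+\tau=\tau_j+\tau'$, where $\tau$ is the type of $(u+f_i,u+f_i+f_j)$ and $\tau,\tau'\in\{\tau_1,\dots,\tau_d\}$. Linear independence forces $\tau=\tau_j$. As this holds for all $j\neq i$, the order is the identity at $u+f_i$. The lemma follows by induction.
\end{proof}

Now let $\cT$ be a nearest neighbour shift of finite type. It is given by a finite set $\cA$ of \emph{tiles} and relations $R_1,\dots,R_d\subset\cA^2$, and it consists of those $t\in\cA^{\Z^d}$ with $(t_v,t_{v+e_j})\in R_j$ for all $v$ and $j$.

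Introduce $d$ new symbols ${\uparrow}_1,\dots,{\uparrow}_d$, called \emph{arrows}. The graph $\cH(\cT)$ has vertices $(b,a)$, where $b\in\cC$ and $a$ is a tile or an arrow. Two vertices can be adjacent only if their first coordinates are adjacent in $\cC$. If $b'-b=\tau_j$, we further require of $(b,a)$ and $(b',a')$ that
\begin{enumerate}
\item[(T)] if $a$ and $a'$ are both tiles, then $(a,a')\in R_j$;
\item[(A)] if $a={\uparrow}_j$, then $a'$ is an arrow.
\end{enumerate}
There are no other conditions. Since $-\tau_j$ is never one of $\tau_1,\dots,\tau_d$, at most one ordering of a pair is subject to these rules. The graph has no self-loops. It is connected, because the vertices with arrows form a connected subgraph and each $(b,a)$ is adjacent to $(b+\tau_1,{\uparrow}_1)$. The first coordinate of a configuration is called its \emph{base}.

\begin{prop}\label{prop:arrows}
Let $\cH=\cH(\cT)$.
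\begin{enumerate}
\item If $\cT$ is empty, then $X_\cH$ has the pivot property.
\item If $\cT$ does not have the generalised pivot property, then neither does $X_\cH$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A \emph{conversion} is a pivot which replaces a tile by an arrow and keeps the base. The tile at $v$ can be converted to ${\uparrow}_j$ exactly when all steps of type $\tau_j$ from $v$ end at arrows. This includes the case where there is no such step. The condition remains true when more arrows are added.

\smallskip\noindent\textbf{Every site can be converted.} Given $x\in X_\cH$, let $W_0$ be the set of sites carrying arrows. Obtain $W_{n+1}$ by adding to $W_n$ each site $v$ for which, for some $j$, all steps of type $\tau_j$ from $v$ end in $W_n$. By induction, any site of $W_n$ can be given an arrow by finitely many conversions.

Suppose that $S=\Z^d\setminus\bigcup_nW_n$ is nonempty. Since each site has finitely many neighbours, $S$ satisfies the hypothesis of Lemma \ref{lem:orthant}. All sites of $S$ carry tiles. By (T), the tiles on the orthant given by the lemma obey $R_j$ in the direction $f_j$. By compactness $\cT\neq\emptyset$, a contradiction. So any finite set can be filled with arrows by finitely many conversions.

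\smallskip\noindent\textbf{Matching the bases.} Let $x,y\in X_\cH$ be homoclinic. Their bases are joined by pivots in $X_\cC$ which take place in some finite set. Convert this set and all its neighbours in $x$. Rules (T) and (A) hold between two arrows whatever their bases are, so the pivots of the base are now pivots in $X_\cH$. We may therefore assume that $x$ and $y$ have the same base.

\smallskip\noindent\textbf{Matching the rest.} Let $\Delta$ be the set where $x$ and $y$ differ. Choose a sequence of conversions which fills $\Delta$ with arrows in $x$, and another which does so in $y$. After the first sequence, $x$ has an arrow wherever $y$ originally had one. So we can continue in $x$ with the second sequence, skipping sites which already carry arrows. In the same way, follow the second sequence in $y$ by the first.

The two resulting configurations have the same base, the same set of arrows and the same tiles. They differ only in the indices of finitely many arrows. Whether ${\uparrow}_j$ is allowed at a site depends only on the base and the set of arrows. So these indices can be changed one at a time.

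\smallskip
(2) Let $b^0_v=\sum_jv_j\tau_j \bmod 3$. Its steps of type $\tau_j$ are exactly the steps $(v,v+e_j)$. Hence $(b^0,t)\in X_\cH$ for every $t\in\cT$.

Let $x$ be homoclinic to $(b^0,t)$. The complement of a box is connected, so the height functions of the two bases can be chosen to agree outside a box. Along each line in direction $e_1$, every coordinate of the height function of $b^0$ rises at the maximal possible rate. So the two height functions agree everywhere, and the base of $x$ is $b^0$.

By (A), an arrow ${\uparrow}_j$ at $v$ now forces an arrow at $v+e_j$. One arrow would force infinitely many, so $x$ has none. Thus the configurations homoclinic to $(b^0,t)$ are exactly the $(b^0,t')$ with $t'\in\cT$ homoclinic to $t$. This proves (2).
\end{proof}

\section{Parity Systems}\label{sec:parity}

Let $\cB$ be a connected graph with a self-loop at every vertex, and let $o$ be a distinguished vertex. A \emph{parity system} over $\cB$ consists of the following data.
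\begin{itemize}
\item For each vertex, a finite set of unknowns in $\F_2$ and a consistent set of linear equations in them, not necessarily homogeneous.
\item For each edge, a set of linear equations in the unknowns at its two ends. For a self-loop these involve two copies of the unknowns and are symmetric in the copies.
\end{itemize}
The vertex $o$ has no unknowns, and the edges at $o$ carry no equations.

Let $F\subset\Z^d$ be finite and $y\in\Hom(F,\cB)$. Give each site $v$ its own copy of the unknowns of $y_v$, and impose the equations of all sites and edges of $F$. Let $\Omega_1(y)$ be the set of solutions, and $\Omega_0(y)$ the set of solutions of the associated homogeneous system. Then $\Omega_1(y)$ is either empty or a translate of $\Omega_0(y)$. The parity system is \emph{obstructed} if $\Omega_1(y)=\emptyset$ for some box $Q\subset\Z^d$ and some $y\in\Hom(Q,\cB)$.

\begin{lemma}\label{lem:bump}
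If the system is obstructed, there are a cube $\Lambda$ and $y^*\in\Hom(\Lambda,\cB)$ such that $y^*=o$ on $\partial\Lambda$ and $\Omega_1(y^*)=\emptyset$.
\end{lemma}

\begin{proof}
Take $y$ with $\Omega_1(y)=\emptyset$ on a box $Q\subset[0,n]^d$. Let $c(v)$ be the point of $Q$ nearest to $v$, and let $t(v)=\max(\|v\|_\infty-n,0)$. Along an edge of $\Z^d$ at most one of $c$ and $t$ changes.

Because $\cB$ has all self-loops, there are $y_0=y,y_1,y_2,\dots$ in $\Hom(Q,\cB)$, eventually constant equal to $o$, with $y_t(u)\sim y_{t+1}(u)$ for all $t$ and $u$. To obtain them, retract $Q$ to a point one layer at a time, and then follow a walk to $o$. The map $v\mapsto y_{t(v)}(c(v))$ is a homomorphism which extends $y$ and equals $o$ outside a finite set. Restrict it to a large cube.
\end{proof}

We now build a graph $\cH$ from the parity system. Over each $b\in\cB$ it has the following vertices:
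\begin{itemize}
\item one \emph{vacant} vertex;
\item one \emph{occupied} vertex of \emph{sign} $1$ for each solution of the equations at $b$;
\item one occupied vertex of sign $0$ for each solution of the homogeneous equations at $b$.
\end{itemize}
Vertices over $b$ and $b'$ are adjacent if $b\sim b'$ and one of two things holds. Either one of them is vacant, or they have the same sign and satisfy the equations of the edge, taken in homogeneous form for sign $0$. Thus the signs exclude each other as in the Widom--Rowlinson model \cite{WR}.

Let $k$ be the number of vertices so far, and put
$$\eta=3^{-d}/100,\qquad N=(k^2/\eta)^{2^d}.$$
Finally, replace each of the two occupied vertices over $o$ by $N$ mutually adjacent copies with self-loops. These copies are called \emph{heavy}. This completes the definition of $\cH$.

Let $\cH_s$ be the subgraph induced by the vacant vertices and the vertices of sign $s$. The graphs $\cH$, $\cH_0$ and $\cH_1$ are connected. If $\cB$ is complete, every vacant vertex is a safe symbol in each of them.

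A \emph{cluster} of a configuration is a connected component of its occupied sites. An element of $\Hom(Q,\cH)$ is described by its \emph{base} $y\in\Hom(Q,\cB)$, its set of occupied sites, a sign $s$ and an element of $\Omega_s(y|_C)$ for each cluster $C$, and the choice of one of $N$ copies at each heavy site.

\begin{prop}\label{prop:parity}
If the parity system is obstructed, then $X_\cH$ has a unique measure of maximal entropy and $h(X_{\cH_1})<h(X_{\cH_0})$. Otherwise $X_\cH$ has exactly two ergodic measures of maximal entropy and $h(X_{\cH_1})=h(X_{\cH_0})$.
\end{prop}

We first show that there are at most two candidates. The exchange of two samples below is the usual argument of disagreement percolation \cite{vdB}.

\begin{lemma}\label{lem:sign}
Let $\cG$ be $\cH$ or $\cH_1$. Every ergodic measure of maximal entropy $\mu$ of $X_\cG$ has a sign $s(\mu)\in\{0,1\}$ with the following properties.
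\begin{enumerate}
\item With probability more than $9/10$ the origin is heavy of sign $s(\mu)$.
\item For any cube $\Lambda$, with positive probability all of $\Lambda$ is heavy of sign $s(\mu)$ and lies in an infinite cluster.
\item Two such measures with the same sign are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu,\mu'$ be ergodic measures of maximal entropy and sample $(x,x')$ from $\mu\times\mu'$. This is a measure of maximal entropy for $\cG\times\cG$. Call a site \emph{light} if $x$ or $x'$ is not heavy there.

We apply Lemma \ref{lem:chess} to $\cG\times\cG$, a cube being bad if it contains a light site. On a torus with $V$ sites there are at least $N^{2V}$ homomorphisms. If every cube is bad then at least $2^{-d}V$ sites are light. So $Z_n^{\rm bad}\leq k^{2V}N^{2V-2^{-d}V}\leq\eta^VZ_n$. Consequently any $m$ specified sites are all light with probability at most $\eta^m$.

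Since $3^d\eta<1$, all $*$-components of light sites are finite almost surely. If the origin lies on no infinite path of non-light sites in the plane of $e_1,e_2$, then it is light or is surrounded there by a $*$-circuit of light sites. This has probability at most $\eta+\sum_{m\geq4}m(8\eta)^m<1/10$.

Let $K_n$ be the union of $[-n,n]^d$ with the light $*$-components which meet it or are $*$-adjacent to it. Let $S_n$ be the set of sites outside $K_n$ which are $*$-adjacent to $K_n$ and are joined to infinity by a path avoiding $K_n$. As $K_n$ is finite and $*$-connected, $S_n$ is connected (\cite[Lemma 2.23]{Kes}, see also \cite{Tim}). It has no light site, and it meets every path from $K_n$ to infinity. Let $U_n$ be the union of the finite components of $\Z^d\setminus S_n$. This is a finite set containing $K_n$.

Adjacent heavy sites have the same sign, so $x$ has a single sign on $S_n$. Every infinite heavy path of $x$ meets $S_n$ for all large $n$. Hence all such paths have the same sign. By ergodicity they exist almost surely and their sign is a constant, which we call $s(\mu)$. This gives (1).

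For (2) choose $n$ so large that $\Lambda\subset[-n,n]^d$ and $S_n$ meets an infinite heavy path of $x$ with positive probability. There are then fixed values $U,S$ of $U_n,S_n$ for which the following event has positive $\mu$-probability: $S$ is heavy of sign $s(\mu)$ and is joined to infinity by an occupied path avoiding $U$. This event depends only on the sites outside $U$. Given it, by the Lanford--Ruelle theorem, all of $U$ is heavy of sign $s(\mu)$ with positive probability. Since $U\cup S$ is connected, (2) follows.

For (3) suppose $s(\mu)=s(\mu')$. With probability tending to $1$, both $x$ and $x'$ have this sign on $S_n$. On that event, exchange $x$ and $x'$ on $U_n$. The result is admissible, because heavy vertices of one sign have the same neighbours. The exchange does not alter the light set, so it is an involution of the event. By the Lanford--Ruelle theorem it preserves $\mu\times\mu'$. Letting $n\to\infty$ shows that $\mu$ and $\mu'$ agree on every cylinder set.
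\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:parity}]
Suppose first that the system is not obstructed. Then $|\Omega_0(y|_C)|=|\Omega_1(y|_C)|$ for every box $Q$, every $y\in\Hom(Q,\cB)$ and every $C\subset Q$. Hence $|\Hom(Q,\cH_0)|=|\Hom(Q,\cH_1)|$, and the two entropies are equal.

For the same reason, under the uniform measure on $\Hom(Q,\cH)$ each site is as likely to be heavy of sign $0$ as of sign $1$. In the limit we obtain a measure of maximal entropy with the same symmetry. By Lemma \ref{lem:sign}(1) its ergodic components cannot all have the same sign. By Lemma \ref{lem:sign}(3) there are exactly two ergodic measures of maximal entropy.

Now suppose that the system is obstructed, and take $\Lambda$ and $y^*$ from Lemma \ref{lem:bump}. Let $(\cG,\cG')$ be either $(\cH,\cH)$ or $(\cH_1,\cH_0)$. We claim that if $X_\cG$ has an ergodic measure of maximal entropy $\mu$ of sign $1$, then
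\begin{equation}\label{eq:gain}
h(X_{\cG'})>h(X_\cG).
\end{equation}
For the first pair this is absurd, so all ergodic measures of maximal entropy of $X_\cH$ have sign $0$ and therefore coincide. For the second pair the sign is always $1$, so we get the required inequality. It remains to prove \eqref{eq:gain}.

\smallskip\noindent\textbf{Many patterns with many heavy cells.} Let $Q$ be a large cube partitioned into translates of $\Lambda$, which we call \emph{cells}. In $x\in\Hom(Q,\cG)$, call a cell \emph{available} if it is heavy of sign $1$ and its cluster meets $\partial Q$. By Lemma \ref{lem:sign}(2) and shift-invariance there is $c>0$, independent of $Q$, such that with probability at least $c$ there are at least $c|Q|$ available cells.

By the Shannon--McMillan theorem, at least $\exp(h(X_\cG)|Q|-o(|Q|))$ patterns have this many available cells. We lose a factor of at most $3^{|\partial Q|}$ by fixing, for each site of $\partial Q$, whether it is vacant, of sign $0$ or of sign $1$. Call the resulting set of patterns $\mathcal P$.

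\smallskip\noindent\textbf{Changing the sign.} If $\cG=\cH$, \emph{select} the clusters of sign $1$ which meet $\partial Q$. If $\cG=\cH_1$, select all clusters. For patterns in $\mathcal P$ the selected clusters are determined by the set of occupied sites.

On each selected cluster $C$, change the sign to $0$ and subtract from the solution a fixed element of $\Omega_1(y|_C)$, chosen as a function of $C$ and the base $y|_C$. This maps $\mathcal P$ injectively into $\Hom(Q,\cG')$. No cell contained in a selected cluster has base $y^*$, since $\Omega_1(y^*)=\emptyset$.

\smallskip\noindent\textbf{Inserting the obstruction.} Let $p\in\Hom(\Lambda,\cH_0)$ be a fixed pattern with base $y^*$, with every site occupied and every unknown equal to $0$. It is heavy of sign $0$ on $\partial\Lambda$. After changing the sign, we may therefore write $p$ in any set $E$ of available cells.

This does not change the occupied sites. So the result determines the selected clusters. It then determines $E$, as the set of cells in those clusters with base $y^*$. Finally it determines the original pattern, apart from the choice of heavy copies on the cells of $E$. Each result thus arises from one set $E$ and from at most $N^{|\Lambda||E|}$ patterns, and
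$$|\Hom(Q,\cG')|\geq\sum_{x\in\mathcal P}\sum_E N^{-|\Lambda||E|}\geq|\mathcal P|\,\bigl(1+N^{-|\Lambda|}\bigr)^{c|Q|}.$$
Letting $Q$ grow proves \eqref{eq:gain}.
\end{proof}

\section{Obstructions from Groups}

We give two reductions to the question of whether a parity system is obstructed.

\subsection{The word problem}
The graph in the next proof is a version of the presentation complex, as in \cite{GJKS,CGHO}. The passage from homotopies to rectangles is standard in discrete homotopy theory \cite{BKLW}.

\begin{prop}\label{prop:word}
From a finite presentation of a group $G$ and a nonempty word $\omega$ one can construct a parity system which is obstructed if $\omega=1$ in $G$, and is not obstructed if $\omega$ has infinite order.
\end{prop}

\begin{proof}
Begin with a rose: a vertex $o$ and, for each generator, an oriented cycle of length $5$ through $o$. A word gives a closed walk $c_0,c_1,\dots,c_n=c_0$ in the rose. We attach further vertices, with $j\in\Z/n\Z$ in each case.
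\begin{itemize}
\item For each relator, take two cycles $(p_j)$ and $(q_j)$ of length $n$ and an apex $a$. Add the edges $c_j\sim p_j\sim q_j\sim a$.
\item For $\omega$, take one cycle $(m_j)$ of length $n$, called the \emph{marked cycle}. Add the edges $m_j\sim c_j$.
\end{itemize}
Add all self-loops to obtain $\cB$. Each marked vertex has one unknown, and no other vertex has any. On edges and self-loops of the marked cycle we require the two unknowns to be equal, except on the edge $\{m_{n-1},m_0\}$, where their sum must be $1$. There are no other equations.

\smallskip\noindent\textbf{Infinite order.} We label oriented edges of $\cB$ by elements of $G$, with reversed edges receiving inverse labels. In the rose, one edge of each petal gets its generator and all other edges get $1$. Away from the apexes, pull these labels back by the homomorphism which sends $p_j,q_j,m_j$ to the corresponding $c_j$. Label $(a,q_j)$ by the product along $c_0,\dots,c_j$. This is well defined modulo $n$ because relators are trivial in $G$.

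Every closed walk of length $4$ has product $1$. If it avoids the apexes, it projects to the rose, which has no cycle of length $3$ or $4$. If it visits an apex, it stays among the vertices $a,p_j,q_j$ of one relator. There each label has the form $\psi(b)^{-1}\psi(b')$, where $\psi(a)=1$ and $\psi(p_j)=\psi(q_j)$ is the label of $(a,q_j)$.

So for a box $Q$ and $y\in\Hom(Q,\cB)$, the product along every closed path in $Q$ is $1$. If such a path maps into the marked cycle with winding number $l$, its product is conjugate to $\omega^l$. When $\omega$ has infinite order this forces $l=0$, so the path crosses the exceptional edge an even number of times. Hence the equations are solvable.

\smallskip\noindent\textbf{The trivial word.} Consider two moves on closed walks with a fixed base point. The first inserts or deletes a \emph{pause}, that is, a step along a self-loop. The second replaces a segment $b,b',b''$ by another walk $b,\tilde b,b''$. These moves delete backtracks and push walks across triangles and four-cycles.

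In particular they contract the walk of each relator, and they take the marked cycle to the walk of $\omega$, joined to $m_0$ by an edge. So if $\omega=1$, they take the walk $m_0,m_1,\dots,m_{n-1},m_0$ to a constant walk.

Pad all the walks in this sequence with pauses to a large common length. A pause can be moved along a walk, because the rows $b,b,b'$ and $b,b',b'$ are adjacent position by position. The second move can be made next to a pause, because the rows $b,b',b'',b''$ and $b,b,\tilde b,b''$ are adjacent position by position.

Stacking the rows gives a homomorphism from a rectangle to $\cB$. Its bottom side goes once around the marked cycle, and its other sides are constant equal to $m_0$. Adding the equations around the boundary gives $0=1$. A rectangle is a box in $\Z^d$, so the system is obstructed.
\end{proof}

\subsection{Solution groups}
The proof above needs hard constraints in $\cB$. In the plane we can do without them.

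Consider finitely many linear equations over $\F_2$. Identify an equation $r$ with its set of variables, assumed nonempty, and write $c_r$ for its right side. The \emph{solution group} is generated by an element $g_e$ for each variable $e$ and a central element $J$, all of square $1$. For each $r$, the $g_e$ with $e\in r$ commute and have product $J^{c_r}$.

\begin{thm}[Slofstra \cite{Sl}]\label{thm:slofstra}
No algorithm decides, given the equations, whether $J=1$ in the solution group.
\end{thm}

We may assume that each equation has at most three variables. To arrange this, give each nonempty $S\subset r$ a variable $z_S$, with $z_{\{e\}}=e$. Replace $r$ by the equation $z_r=c_r$ and the equations $z_S+z_{S'}+z_{S\triangle S'}=0$ for distinct nonempty $S,S'\subset r$. This changes neither the group nor $J$. With at most three variables, the commutation relations of an equation follow from its product relation.

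\begin{prop}\label{prop:planar}
Let $d=2$. From such equations one can construct a parity system over a complete graph which is obstructed if and only if $J=1$.
\end{prop}

\begin{proof}
Let $\cB$ be the complete graph, with self-loops, whose vertices are $o$, the variables and the equations. A variable $e$ has one unknown. An equation $r$ has one unknown for each $e\in r$, and these must have sum $c_r$. On the self-loop at $e$, and on the edge $\{e,r\}$ when $e\in r$, the two unknowns named $e$ must be equal. Nothing else is required.

Suppose that $\Omega_1(y)=\emptyset$ for a pattern $y$ on a rectangle. Then some of its equations add up to $0=1$. Let $R$ be the set of sites and $E$ the set of edges whose equations are used, so that $\sum_{v\in R}c_{y_v}$ is odd. Label each edge of $E$ by the generator $g_e$ of its variable.

All unknowns cancel in the sum. So at a site $v\in R$ each $g_e$ with $e\in y_v$ labels an odd number of edges of $E$, while at any other site each label occurs an even number of times. The labels at one site commute. Their product is therefore $J^{c_{y_v}}$ if $v\in R$, and $1$ otherwise.

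In each component of the plane graph $E$, contract the edges of a spanning tree one by one. A contraction merges two cyclic words of labels and cancels the label of the contracted edge. Their values are central, so they multiply. We are left with one vertex carrying non-crossing loops, and its word cancels completely. Multiplying over the components gives $J=1$.

Conversely suppose that $J=1$. Let $w_r$ be the word $\prod_{e\in r}g_e$. In the direct product of $\langle J\rangle$ with the free product of the groups $\langle g_e\rangle\cong\Z/2\Z$, the element $J$ is a product of conjugates of relators $(w_rJ^{c_r})^{\pm1}$. So there is a word
$$\prod_i u_iw_{r_i}^{\pm1}u_i^{-1},\qquad\text{with }\sum_ic_{r_i}\text{ odd},$$
which reduces to the empty word by deleting pairs of equal adjacent letters.

Write this word along a line. Above the line, join the letters of each $w_{r_i}^{\pm1}$ to a new vertex, and join the letters of $u_i$ to those of $u_i^{-1}$ by nested arcs. Below the line, join the pairs which cancel by non-crossing arcs. Discard closed curves. We obtain a planar multigraph in which the $i$th vertex has exactly one edge labelled $e$ for each $e\in r_i$.

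Its degrees are at most three, so it has a subdivision which is a subgraph of $\Z^2$, with every edge subdivided at least once. Put $r_i$ at the $i$th vertex, put $e$ along the interior of each edge labelled $e$, and put $o$ on the rest of a surrounding rectangle. The equations along this subgraph add up to $0=\sum_ic_{r_i}=1$. So the system is obstructed.
\end{proof}

\section{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm:pivot}]
Let $\mathcal Y\subset\{\#,0,1\}^{\Z^d}$ be defined by two rules. In direction $e_1$ the symbols $0$ and $1$ may not be adjacent. In direction $e_2$ the symbol $\#$ may be adjacent only to itself. By the second rule, homoclinic configurations have $\#$ at the same sites.

Take the configuration which is $\#$ on the hyperplanes $v_1=0$ and $v_1=n+1$ and is $0$ elsewhere. Changing the sites $e_1,2e_1,\dots,ne_1$ to $1$ gives a homoclinic configuration. In any chain between the two, these $n$ sites must change simultaneously. Since $n$ is arbitrary, $\mathcal Y$ does not have the generalised pivot property.

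Given Wang tiles, let $\mathcal W$ be the shift space which imposes their matching rules in directions $e_1,e_2$ and no rule in the other directions. Put $\cT=\mathcal W\times\mathcal Y$. If the tiles do not tile the plane, then $\cT$ is empty. If they do, then $\cT$ does not have the generalised pivot property, because chains in $\cT$ project to chains in $\mathcal Y$. By Proposition \ref{prop:arrows} the graph $\cH(\cT)$ is as required. Undecidability follows from that of the domino problem \cite{Ber}.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:entropy} and \ref{thm:mme}]
By the Novikov--Boone theorem \cite[Chapter 12]{Rot} there is a finitely presented group $G_0$ with unsolvable word problem. Let $G$ be the free product of $G_0$ with an infinite cyclic group $\langle g\rangle$. For a word $u$ in the generators of $G_0$, put $\omega=ugu^{-1}g^{-1}$. If $u=1$ then $\omega=1$, and otherwise $\omega$ has infinite order.

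Proposition \ref{prop:word} gives a parity system which is obstructed exactly when $u=1$. Construct $\cH$, $\cH_0$ and $\cH_1$ from it as in Section \ref{sec:parity}. By Proposition \ref{prop:parity}, $X_\cH$ has at most two ergodic measures of maximal entropy, and
$$u=1\iff X_\cH\text{ has a unique measure of maximal entropy}\iff h(X_{\cH_0})\neq h(X_{\cH_1}).$$
All the constructions are effective, so both questions are undecidable.

For $d=2$ use Theorem \ref{thm:slofstra} and Proposition \ref{prop:planar} instead. The graph $\cB$ is then complete, so $\cH$, $\cH_0$ and $\cH_1$ have safe symbols.
\end{proof}

\section{Further Directions}

\subsection{Safe Symbols in Higher Dimensions}
Proposition \ref{prop:planar} relies on planarity. For $d\geq3$ its parity system is obstructed exactly when the original equations have no solution, which is decidable.

\smallskip\noindent\textbf{Question 1:} For $d\geq3$, is uniqueness of the measure of maximal entropy undecidable for graphs with a safe symbol?

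\subsection{The Complexity of the Pivot Property}
Theorem \ref{thm:pivot} shows that the pivot property is at least as hard as the halting problem. By compactness it is a $\Pi^0_2$ property of the graph.

\smallskip\noindent\textbf{Question 2:} Is it $\Pi^0_2$-complete?

\subsection{Conjugacy}
The equality of entropies in Proposition \ref{prop:parity} comes from bijections which need not be local. So our construction does not settle the following question, which is related to \cite[Question 1]{Ch}.

\smallskip\noindent\textbf{Question 3:} Is it decidable whether two hom-shifts are conjugate?

\end{document}
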